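\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{BELIEF from One Identity:\\ Bounding the Slopes Before Identifying Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary expansion linear effect (BELIEF) framework of Brown, Zhang and Meng rests on one theorem. Binary vectors are independent exactly when their interactions are uncorrelated, the regression of a binary response on binary predictors is linear in the interactions, and the slopes, when identified, are bounded least squares coefficients. We prove the whole theorem from the expansion of $\prod_i(1+a_ix_i)$ and the tower property. The simplification is to write down a bounded slope vector first and to let uniqueness pass its bounds to the least squares slopes. This removes the lemma relating invertible second moments to nonempty cells, and it reduces the Euclidean bound to one substitution. The same proof gives bounded slopes for every distribution of the predictors, including those with empty cells.
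\end{abstract}

\section{A Short Route to Linearity in Data Bits}\label{sec:intro}

\subsection{Building the Slopes from the Cells}

A slope can be solved for, or it can be written down. Regression theory usually solves for it, and must then work out what the solution looks like. With binary predictors, writing it down is less work.

This note applies that remark to the main theorem of Brown, Zhang and Meng \cite[Theorem~2.1]{bzm}, restated as Theorem~\ref{thm:main} below. The idea is visible with a single predictor. Let $A$ and $B$ take values $\pm1$. Put $m(a)=\E[B\mid A=a]$, or $m(a)=0$ if the value $a$ has probability zero, and set
\[
\begin{pmatrix}\beta_0\\ \beta_1\end{pmatrix}
=\frac{m(1)}{2}\begin{pmatrix}1\\1\end{pmatrix}
+\frac{m(-1)}{2}\begin{pmatrix}1\\-1\end{pmatrix}.
\]
Then $\beta_0+\beta_1a=m(a)$ at both values of $a$, and $\beta_0^2+\beta_1^2=\{m(1)^2+m(-1)^2\}/2\le1$. These slopes represent the conditional mean and are bounded by construction. If the normal equations have only one solution, they must be that solution.

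The same reasoning works for any number of predictors. Table~\ref{tab:compare} compares it with the shortest proof we know how to assemble from existing arguments, which we call the standard route. That route expands the conditional mean in interactions and derives the normal equations. It then shows that an invertible second moment matrix leaves no cell empty, so that every fitted value is a conditional mean, and it ends with Parseval's identity.

\begin{table}[ht]
\caption{Ingredients and scope of the two proofs.}\label{tab:compare}
\centering
\smallskip
\begin{tabular}{cc|l}
Standard & Here & Ingredient or conclusion\\
\hline
Y & Y & Uses that cell indicators are linear in the interactions\\
Y & Y & Uses the normal equations\\
Y & N & Uses that invertible second moments rule out empty cells\\
Y & N & Uses Parseval's identity or the inverse Hadamard matrix\\
N & Y & Gives bounded slopes without assuming invertibility
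\end{tabular}
\end{table}

\subsection{Revisiting the Empty Cell}\label{subsec:example}

An example shows why the standard route needs the third ingredient. Let $A_1=A_2=B$ be a single fair sign. For every real $t$,
\[
\E[B\mid A_1,A_2]=tA_1+(1-t)A_2\quad\text{almost surely}.
\]
At the empty cell $(1,-1)$ the right side equals $2t-1$, which can be arbitrarily large. Representing the conditional mean therefore does not by itself bound the slopes, and a proof that starts from an arbitrary representation has to exclude such cells.

We start from a particular representation instead. Assigning the value zero to the two empty cells gives $t=1/2$, and all the bounds hold. When the second moment matrix is invertible, there is only one representation, so nothing is lost by having chosen it. We never need to know when that matrix is invertible.

\subsection{Relatives of the Argument}

Theorem~\ref{thm:main} is due to \cite{bzm}, apart from the bounds in the singular case. The main text of that paper prepares for it with two lemmas, one characterizing positive definite second moments and one on the linearity of functions of bits. Its detailed proofs are in a supplement that we have not consulted, so our comparison is with the route indicated in the main text and completed by textbook arguments.

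The tools used here are classical. Lemma~\ref{lem:id} and the slope formula \eqref{eq:slopes} are the indicator interpolation behind the Fourier expansion of a Boolean function; see O'Donnell \cite[Chapter~1]{odonnell}, the closest earlier argument. In matrix terms, the lemma says that the rows of Sylvester's matrix are orthogonal. Our norm formula is an instance of Parseval's identity, obtained in the way one computes the norm of an interpolant from a reproducing kernel \cite{aronszajn}. The passage between interaction moments and cell probabilities, which is all that Part~1 of the theorem needs, appears in Bahadur \cite{bahadur}, Teugels \cite{teugels} and Zhang \cite{zhang}. More recently, Zhou and Zhang \cite{begin} extended the covariance criterion to conditional independence and expressed the rank of the interaction covariance matrix through the number of nonempty cells.

What we add is the order of the argument, which lets one identity do all the algebra and makes rank results unnecessary. The theorem was already elementary, so the saving is small in absolute terms: two of the four ingredients in Table~\ref{tab:compare} are dropped, and the conclusion is slightly stronger.

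Section~\ref{sec:theory} states the identity and the theorem. Section~\ref{sec:estimation} draws two consequences for singular designs and for estimation, and Section~\ref{sec:further} comments on scope. All proofs are in the Supplementary Material that follows, and none relies on a cited result.

\section{Basic Theory from One Identity}\label{sec:theory}

\subsection{The Inner Product of Two Power Vectors}

Following \cite{bzm}, the \emph{power vector} of $\ba\in\{-1,1\}^p$ is
\[
\ba^\otimes=\begin{pmatrix}1\\a_1\end{pmatrix}\otimes\cdots\otimes\begin{pmatrix}1\\a_p\end{pmatrix}\in\mathbb{R}^{2^p}.
\]
Its coordinates are the products $\prod_{i\in S}a_i$, one for each $S\subseteq\{1,\dots,p\}$. Sylvester's Hadamard matrix $\Hb_{2^p}$ is the $p$-fold Kronecker power of the matrix with rows $(1,1)$ and $(1,-1)$. Each row of a Kronecker product is a Kronecker product of rows of the factors, so the rows of $\Hb_{2^p}$ are the vectors $(\ba^\otimes)^\top$. We write $I(\cdot)$ for an indicator.

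\begin{lemma}\label{lem:id}
For all $\ba,\bx\in\{-1,1\}^p$, we have $(\ba^\otimes)^\top\bx^\otimes=2^p\,I(\ba=\bx)$.
\end{lemma}

Thus the question of whether a binary vector lies in a given cell is answered by a linear function of its power vector.

\subsection{Independence, Linearity and Bounded Slopes}

As in \cite{bzm}, ``uncorrelated'' means having covariance zero, so constant coordinates are allowed.

\begin{theorem}\label{thm:main}
The following statements hold for all joint distributions.
\begin{enumerate}
\item Random vectors $\bA\in\{-1,1\}^{p_1}$ and $\bB\in\{-1,1\}^{p_2}$ are independent if and only if every coordinate of $\bA^\otimes$ is uncorrelated with every coordinate of $\bB^\otimes$.

\item For random $\bA\in\{-1,1\}^p$ and $B\in\{-1,1\}$, there is a constant $\bbeta\in\mathbb{R}^{2^p}$ with
\begin{equation}\label{eq:belief}
\E[B\mid\bA]=\bbeta^\top\bA^\otimes\quad\text{almost surely}.
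\end{equation}
It can be chosen so that
\[
\text{\rm(a) } |\bbeta^\top\bA^\otimes|\le1,\qquad
\text{\rm(b) } \norm{\Hb_{2^p}\bbeta}_\infty\le1,\qquad
\text{\rm(c) } \norm{\bbeta}_2\le1.
\]

\item If $\Mb=\E[\bA^\otimes(\bA^\otimes)^\top]$ is invertible, then $\Mb^{-1}\E[\bA^\otimes B]$ is the only $\bbeta$ satisfying \eqref{eq:belief}, and it satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{enumerate}
\end{theorem}

This is Theorem~2.1 of \cite{bzm} in full, together with the last sentence of Part~2. That extra sentence is what shortens the proof, because it leaves only uniqueness to be shown in Part~3.

The vector chosen in Part~2 is an average over all $2^p$ cells:
\begin{equation}\label{eq:slopes}
\bbeta_*=2^{-p}\sum_{\ba}m(\ba)\,\ba^\otimes,
\qquad
m(\ba)=\begin{cases}\E[B\mid\bA=\ba],&\Pb(\bA=\ba)>0,\\ 0,&\Pb(\bA=\ba)=0.\end{cases}
\end{equation}
Its inner product with a power vector gives the linearity and the bounds (a) and (b). Its inner product with itself gives (c).

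\section{Singularity and Estimation}\label{sec:estimation}

For singular $\Mb$, the authors of \cite[Section~3.2]{bzm} propose the Moore--Penrose slopes and note that these assign the value zero to empty cells. They coincide with \eqref{eq:slopes}, which yields a sharper form of (c).

\begin{corollary}\label{cor:singular}
Suppose that $\bA$ takes exactly $s$ values with positive probability. Then $\bbeta_*=\Mb^{+}\E[\bA^\otimes B]$ and $\norm{\bbeta_*}_2^2\le s/2^p$. Equality holds if and only if $B$ is almost surely a function of $\bA$.
\end{corollary}

When $s=2^p$, the equality case is the norm criterion for perfect separation in \cite[Section~4.2]{bzm}. The example of Section~\ref{subsec:example} attains equality with $s=2$ and $p=2$.

Since no condition was placed on the distribution, it may be an empirical one. Given observations $(\bA_i,B_i)$, $1\le i\le n$, let $\mathcal{A}$ be the matrix with rows $(\bA_i^\otimes)^\top$ and let $\mathcal{B}=(B_1,\dots,B_n)^\top$.

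\begin{corollary}\label{cor:sample}
For every sample, $\hat{\bbeta}=(\mathcal{A}^\top\mathcal{A})^{+}\mathcal{A}^\top\mathcal{B}$ satisfies $\|\mathcal{A}\hat{\bbeta}\|_\infty\le1$, $\|\Hb_{2^p}\hat{\bbeta}\|_\infty\le1$ and $\|\hat{\bbeta}\|_2\le1$.
\end{corollary}

For invertible $\mathcal{A}^\top\mathcal{A}$, this is Theorem~3.1 of \cite{bzm}.

\section{Further Explorations}\label{sec:further}

The proof of Parts~2 and~3 uses nothing about the response except $|B|\le1$. It uses nothing about the predictors except Lemma~\ref{lem:id}. It therefore applies to a predictor with any number $N$ of levels, coded by vectors $\phi(a)$ with $\phi(a)^\top\phi(x)=N\,I(a=x)$, once (b) is read as $\max_a|\bbeta^\top\phi(a)|\le1$. Part~1 extends in the same way. The multiplicative structure special to bits becomes important later in \cite{bzm}, in the results on subgroups and conditional independence. Those results, like the asymptotic theory there, are outside the scope of this note.

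\section*{Supplementary Material: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
We have
\[
(\ba^\otimes)^\top\bx^\otimes=\sum_{S}\prod_{i\in S}a_ix_i=\prod_{i=1}^p(1+a_ix_i),
\]
and the $i$th factor is $2$ if $a_i=x_i$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Bounded functions of independent vectors are uncorrelated. Conversely, suppose that the matrix $\Cov(\bA^\otimes,\bB^\otimes)$ is zero. By Lemma~\ref{lem:id}, for all $\ba$ and $\bb$,
\[
\Cov\bigl(I(\bA=\ba),\,I(\bB=\bb)\bigr)
=2^{-p_1-p_2}\,(\ba^\otimes)^\top\Cov(\bA^\otimes,\bB^\otimes)\,\bb^\otimes=0.
\]
That is, $\Pb(\bA=\ba,\bB=\bb)=\Pb(\bA=\ba)\Pb(\bB=\bb)$.

\smallskip
\emph{Part 2.} Take $\bbeta_*=2^{-p}\sum_{\ba}m(\ba)\,\ba^\otimes$ from \eqref{eq:slopes}, where $|m|\le1$. By Lemma~\ref{lem:id},
\begin{equation}\label{eq:fit}
\bbeta_*^\top\bx^\otimes=m(\bx)\quad\text{for every }\bx\in\{-1,1\}^p.
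\end{equation}
Putting $\bx=\bA$ gives \eqref{eq:belief} and (a). The numbers in \eqref{eq:fit} are the entries of $\Hb_{2^p}\bbeta_*$, which gives (b). For (c), substitute the definition of $\bbeta_*$ into one factor of $\bbeta_*^\top\bbeta_*$ and apply \eqref{eq:fit}:
\begin{equation}\label{eq:norm}
\bbeta_*^\top\bbeta_*=2^{-p}\sum_{\ba}m(\ba)\,\bbeta_*^\top\ba^\otimes=2^{-p}\sum_{\ba}m(\ba)^2\le1.
\end{equation}

\smallskip
\emph{Part 3.} By the tower property, every $\bbeta$ satisfying \eqref{eq:belief} also satisfies
\begin{equation}\label{eq:normal}
\E[\bA^\otimes B]=\E\bigl[\bA^\otimes\,\E[B\mid\bA]\bigr]=\Mb\bbeta.
\end{equation}
If $\Mb$ is invertible, this forces $\bbeta=\Mb^{-1}\E[\bA^\otimes B]$. Since $\bbeta_*$ satisfies \eqref{eq:belief}, this vector is $\bbeta_*$, for which (a), (b) and (c) were just proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
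Lemma~\ref{lem:id} gives $\Mb\ba^\otimes=2^p\,\Pb(\bA=\ba)\,\ba^\otimes$. Only cells of positive probability contribute to \eqref{eq:slopes}, so $\bbeta_*$ lies in the range of $\Mb$. As $\Mb$ is symmetric, $\Mb^+\Mb$ is the orthogonal projection onto that range. Hence \eqref{eq:normal} yields $\Mb^+\E[\bA^\otimes B]=\Mb^+\Mb\bbeta_*=\bbeta_*$.

The last sum in \eqref{eq:norm} has at most $s$ nonzero terms, each at most one. It equals $s$ exactly when $|m(\ba)|=1$ on every cell of positive probability, that is, when $B$ is almost surely constant on each such cell.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
Under the empirical distribution, $\Mb=\mathcal{A}^\top\mathcal{A}/n$ and $\E[\bA^\otimes B]=\mathcal{A}^\top\mathcal{B}/n$. Corollary~\ref{cor:singular} then gives $\hat{\bbeta}=\bbeta_*$, and the three bounds are (a), (b) and (c).
\end{proof}

\end{document}
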